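\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\n}{\nabla}
\newcommand{\irn}{\int_{\RN}}

\title[A shooting proof for the Born-Infeld problem]
{A shooting proof for the Born-Infeld problem with general nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Mederski and Pomponio on the
existence of a nontrivial radial solution with finite energy of
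$$
\begin{cases}
-{\rm div}\left(a(|\nabla u|^2)\nabla u\right)=g(u) & \hbox{in }\mathbb{R}^N,\ N\geq 3,\\
u(x)\to 0 &\hbox{as }|x|\to +\infty,
\end{cases}
$$
for operators of Born-Infeld type. We shoot inwards from a variable radius with
a fixed small slope, and we bound the energy by the area under the shooting
curve. No critical point theory is used and the operator is not truncated. The
positive mass and zero mass cases are treated together, under a one-sided
condition on $g$ at $0$ and no condition at infinity.
\end{abstract}
\maketitle

\section{Introduction}

The electrodynamics proposed by Born and Infeld \cite{BI}, unlike that of
Maxwell, assigns a finite energy to a point charge. In the electrostatic regime
it replaces $-\Delta$ by
\[
\Qc(u)=-{\rm div}\left(\frac{\n u}{\sqrt{1-|\n u|^2}}\right),
\]
an operator which also gives the mean curvature of spacelike graphs in
Lorentz-Minkowski space \cite{BS}. For the equation $\Qc(u)=\rho$ with a
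prescribed charge we refer to \cite{BDP}.

For the equation $\Qc(u)=g(u)$ in $\RN$, Bonheure, De Coster and Derlet
\cite{BDD} found finite energy solutions when $g(s)=|s|^{p-2}s$ and
$p>2^*=\frac{2N}{N-2}$, by truncating the operator. Azzollini \cite{A} adapted
the shooting method of Berestycki, Lions and Peletier \cite{BLP} to locally
Lipschitz nonlinearities which are negative near $0$ and satisfy further sign
conditions. He also showed in \cite{A2} that, for supercritical powers,
infinitely many decaying radial solutions have infinite energy. So decay alone
is not enough, and a shooting method for general $g$ must include a way to
control the energy.

Mederski and Pomponio \cite{MP} treated nonlinearities of Berestycki-Lions type
\cite{BL} and a whole class of operators. They studied
\begin{equation}\label{eq}
\begin{cases}
-{\rm div}\left(a(|\n u|^2)\n u\right)=g(u) & \hbox{in }\RN,\ N\geq 3,\\
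u(x)\to 0 &\hbox{as }|x|\to +\infty,
\end{cases}
\end{equation}
where
\begin{enumerate}[label=(a\arabic*),ref=a\arabic*,start=0]
\item\label{a0} $a\in\cC([0,1))\cap\cC^1((0,1))$ is positive and $a(s)s$ is
strictly convex on $[0,1)$;
\item\label{a1} $a(s)\to+\infty$ as $s\to1^-$.
\end{enumerate}
Our purpose is to give a short proof of their theorem. We keep these hypotheses
on $a$, and on $g$ we assume only:
\begin{enumerate}[label=(g\arabic*),ref=g\arabic*,start=0]
\item\label{g0} $g:\R\to\R$ is continuous and $g(0)=0$;
\item\label{g1} $\displaystyle\limsup_{s\to0^+}g(s)/s^{2^*-1}\le0$, the value
$-\infty$ being allowed;
\item\label{g2} $G(\xi_0)>0$ for some $\xi_0>0$.
\end{enumerate}
Here $G(s)=\int_0^sg(t)\,dt$, and likewise we put $A(s)=\int_0^sa(t)\,dt$.

\begin{Th}\label{main}
Assume \eqref{a0}, \eqref{a1} and \eqref{g0}--\eqref{g2}. Then \eqref{eq} has a
nontrivial radial solution $u\in\cC^2(\RN)$ with
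\begin{equation}\label{finite}
\irn A(|\n u|^2)\,dx+\irn a(|\n u|^2)|\n u|^2\,dx+\irn|G(u)|\,dx<+\infty.
\end{equation}
Moreover, $u$ is nonnegative and radially nonincreasing, and
$\sup_{\RN}|\n u|<1$.
\end{Th}

This contains every case of \cite[Theorem 1.1]{MP}. There $g$ is continuous and
odd, so \eqref{g0} holds, and \eqref{g2} is assumed. In the \emph{positive mass
case} of \cite{MP} one has $\limsup_{s\to0^+}g(s)/s^{\gamma-1}<0$ for some
$\gamma$, so $g(s)<0$ for small $s>0$. In the \emph{zero mass case} one has
$\limsup_{s\to0^+}g(s)/s^{\gamma-1}=0$ for some $\gamma>2^*$. Either condition
implies \eqref{g1}. We do not need the other hypotheses of \cite{MP}, namely a
lower bound on $g$ near $0$ and, in the zero mass case with $\gamma\le N$, a
growth condition at infinity.

The proof in \cite{MP} truncates the operator, builds a Palais-Smale sequence
for an augmented functional on a Sobolev space with several exponents, proves
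its strong convergence, and then removes the truncation. This is done
separately in the two mass cases. For the operator $\Qc$, Byeon, Ikoma,
Malchiodi and Mari \cite{BIMM} have already dispensed with the oddness of $g$
and with the condition at infinity, and have reached the exponent $2^*$ in
\eqref{g1}, while keeping a lower bound on $g$ near $0$. They develop a
monotonicity trick for nonsmooth functionals and a regularity theory for the
critical points. Bieganowski, Ikoma and Mederski \cite{BIM} minimize on a
Pohozaev set, again for $\Qc$, under additional monotonicity assumptions on
$g\in\cC^1$. These two works also give results on multiplicity, nonradial
solutions or least energy solutions, which we do not address.

We work directly with the radial equation. We start from $u(R)=0$ with a fixed
small slope and follow the solution inwards to $r=\eps$. As $R$ grows, the
height and the flux of the solution at $r=\eps$ trace a plane curve, and we
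stop when the flux vanishes. Up to that moment the curve stays in a square
independent of $\eps$, thanks to $|u'|<1$, and it does not cross itself, by
uniqueness for the Cauchy problem. The key observation is that \emph{the
integral of $a(|u'|^2)|u'|^2r^{N-1}$ for the final solution is at most $N$
times the area enclosed by this curve and the axes}. It is therefore bounded
uniformly in $\eps$, and we can let $\eps\to0$.

Besides the basic theory of the Cauchy problem and of the Lebesgue integral, we
use only the theorems of Weierstrass, Green and Arzel\`a-Ascoli and the Sobolev
inequality. Several of the ideas are classical. Viewing the radial equation as
a motion whose friction is negligible at large radii goes back at least to
Coleman \cite{C}; see also \cite{BLP}. Approximation of $\RN$ by bounded domains
is used in \cite{BL0}. The area formula comes from combining the Pohozaev
identity with the Hamiltonian formula for the differential of the action
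\cite[Chapter 9]{Ar}; see Remark \ref{origin}. We are not aware of an earlier
use of it as an a priori bound for problems of this kind.

Section \ref{sec:frame} sets up the Cauchy problem. In Section
\ref{sec:annulus} we solve an approximating problem in an annulus, with uniform
bounds, and in Section \ref{sec:limit} we pass to the limit.

As to notation, we identify a radial function with its profile on
$[0,+\infty)$, and we write $d\mu=r^{N-1}dr$ and
$\|v\|^2=\int_0^\infty|v'|^2\,d\mu$. For Lipschitz profiles with bounded
support, the Sobolev inequality reads
\begin{equation}\label{sob}
\int_0^\infty|v|^{2^*}d\mu\le S\|v\|^{2^*},\qquad S=S(N).
\end{equation}

\section{Radial framework}\label{sec:frame}

\begin{Lem}\label{le:phi}
The function $a$ is nondecreasing, and $\phi(t):=a(t^2)t$ is an odd increasing
$\cC^1$ diffeomorphism of $(-1,1)$ onto $\R$.
\end{Lem}

\begin{proof}
Since $k(s):=a(s)s$ is convex and $k(0)=0$, the quotient $a(s)=k(s)/s$ is
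nondecreasing. For $0<s<1/2$, the inequality $k'(s)\le(k(2s)-k(s))/s$ gives
$0\le sa'(s)\le2(a(2s)-a(s))$, so $sa'(s)\to0$ as $s\to0^+$. Hence
$\phi'(t)=a(t^2)+2t^2a'(t^2)\ge a(0)>0$ extends continuously to $t=0$. Finally,
$\phi$ is onto by \eqref{a1}.
\end{proof}

Let $\psi:=\phi^{-1}:\R\to(-1,1)$ and
\[
H(w):=\int_0^w\psi(t)\,dt,\qquad P(w):=w\psi(w).
\]
The function $H$ is strictly increasing and unbounded on $[0,+\infty)$, and
\begin{equation}\label{HP}
0\le H(w)\le P(w)\le |w|,\qquad
P(w)=a\big(\psi(w)^2\big)\psi(w)^2\ge a(0)\psi(w)^2.
\end{equation}
In terms of $w=-\phi(u')$, the radial form of the equation in \eqref{eq} is
$u'=-\psi(w)$, $(r^{N-1}w)'=r^{N-1}g(u)$.

As $g$ is merely continuous, we replace it by a polynomial. Put
$\kappa:=G(\xi_0)/3$ and let $0<\eps<\min\{1,\kappa,1/\xi_0,\kappa/\xi_0\}$.
The Weierstrass theorem provides a polynomial $f$ with
\begin{equation}\label{f}
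g-\eps\le f\le g\qquad\hbox{on }[0,1/\eps].
\end{equation}
Its primitive $F(s):=\int_0^sf(t)\,dt$ satisfies $F>G-\kappa$ on $[0,\xi_0]$.
In particular $F(\xi_0)>2\kappa$, so $f\not\equiv0$ and $f$ has finitely many
zeros. Thus we can fix $p\in(0,\eps)$ such that
\begin{equation}\label{p}
H(p)\ne F(s)\qquad\hbox{whenever }f(s)=0.
\end{equation}
Note that $0<H(p)<\kappa$, by \eqref{HP}.

For $R\ge\eps$, let $(u,w)=(u(r,R),w(r,R))$ be the solution of
\begin{equation}\label{ode}
u'=-\psi(w),\qquad (r^{N-1}w)'=r^{N-1}f(u)
\end{equation}
with $u=0$ and $w=p$ at $r=R$. A prime on a function of $(r,R)$ stands for
$\partial_r$, and a dot for $\partial_R$. The solution exists for all $r>0$,
since $|u'|<1$ keeps $u$, and hence $r^{N-1}w$, bounded on bounded intervals.
The system is of class $\cC^1$. Therefore solutions of Cauchy problems are
unique, $(u,w)$ is $\cC^1$ in $(r,R)$, and \eqref{ode} may be differentiated
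with respect to $R$; see \cite[Chapter V]{H}. The function $E:=H(w)+F(u)$
satisfies
\begin{equation}\label{E}
E'=-\frac{N-1}{r}P(w)\le0,\qquad E(R,R)=H(p).
\end{equation}
We define the \emph{shooting curve} $\Gamma$ and the integral $D$ by
\[
\Gamma(R)=\big(X(R),Y(R)\big):=\big(u(\eps,R),\,\eps^{N-1}w(\eps,R)\big),
\qquad
D(R):=\int_\eps^RP\big(w(r,R)\big)\,d\mu.
\]
The whole proof rests on the following relation between them.

\begin{Lem}\label{le:area}
For every $R\ge\eps$,
\[
D(R)\le N\int_\eps^RY(t)\dot X(t)\,dt.
\]
\end{Lem}

\begin{proof}
Write $\dot P=(\psi(w)+w\psi'(w))\dot w$ for the derivative of $P(w)$ with
respect to $R$. From \eqref{E} and \eqref{ode},
\begin{align*}
(r^N\dot E)'&=Nr^{N-1}\big(\psi(w)\dot w+f(u)\dot u\big)-(N-1)r^{N-1}\dot P,\\
(r^{N-1}w\dot u)'&=r^{N-1}\big(f(u)\dot u-w\psi'(w)\dot w\big).
\end{align*}
Hence $Z:=r^N\dot E-Nr^{N-1}w\dot u$ satisfies $Z'=r^{N-1}\dot P$.
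Differentiating $u(R,R)=0$ and $E(R,R)=H(p)$, we find at $r=R$
\[
\dot u=-u'=\psi(p),\qquad \dot E=-E'=\frac{N-1}{R}P(p),\qquad
\hbox{so that}\quad Z=-R^{N-1}P(p).
\]
Consequently
\[
\dot D(R)=R^{N-1}P(p)+Z(R,R)-Z(\eps,R)=NY(R)\dot X(R)-\eps^N\dot E(\eps,R).
\]
Since $D(\eps)=0$ and $E(\eps,\eps)=H(p)$, integration gives
\begin{equation}\label{identity}
D(R)+\eps^N\big(E(\eps,R)-H(p)\big)=N\int_\eps^RY(t)\dot X(t)\,dt,
\end{equation}
and $E(\eps,R)\ge H(p)$ by \eqref{E}.
\end{proof}

\begin{Rem}\label{origin}
Identity \eqref{identity} can be understood as follows. The action
$I(R)=\int_\eps^R\big(\frac12A(|u'|^2)-F(u)\big)\,d\mu$ obeys Hamilton's formula
$dI=Y\,dX-R^{N-1}H(p)\,dR$, while the Pohozaev identity reads
$D+\eps^NE(\eps,R)=NI+R^NH(p)$. When $R$ varies and $p$ stays fixed, the terms
containing $H(p)$ cancel. This is why we shoot with the radius.
\end{Rem}

\section{The problem in an annulus}\label{sec:annulus}

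We first increase $R$ until $w$ vanishes somewhere in $[\eps,R]$, and show that
this happens at the inner end.

\begin{Lem}\label{le:shoot}
There is $R_\eps>\eps$ such that $w(\cdot,R)>0$ on $[\eps,R]$ for
$\eps\le R<R_\eps$, while
\[
w(\cdot,R_\eps)>0\ \hbox{ on }(\eps,R_\eps],\qquad w(\eps,R_\eps)=0.
\]
\end{Lem}

\begin{proof}
The function $\lambda(R):=\min_{[\eps,R]}w(\cdot,R)$ is continuous and
$\lambda(\eps)=p>0$. Suppose that it never vanishes. The pair
$t\mapsto(u,w)(R-t,R)$ solves
\[
\frac{dU}{dt}=\psi(W),\qquad\frac{dW}{dt}=-f(U)+\frac{N-1}{R-t}\,W,\qquad
(U,W)(0)=(0,p).
\]
By continuous dependence on the parameter $1/R$, as $R\to+\infty$ it converges
locally uniformly on $[0,+\infty)$ to the solution $(U,W)$ of the autonomous
problem obtained by deleting the term $\frac{N-1}{R-t}W$. This solution is
global because $|\psi|<1$, and it satisfies
\[
W\ge0,\qquad H(W)+F(U)=H(p)<F(\xi_0).
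\]
So $U$ is nondecreasing and stays below $\xi_0$. Thus $U$ has a finite limit
$\ell$ as $t\to+\infty$, and by the last display $W$ converges too. The limit
of a convergent orbit of an autonomous system is an equilibrium. Hence
$W\to0$, $f(\ell)=0$ and $F(\ell)=H(p)$, contrary to \eqref{p}.

Let $R_\eps$ be the first zero of $\lambda$. Then $w=w(\cdot,R_\eps)$ is
nonnegative on $[\eps,R_\eps]$ and has a zero $r_0\in[\eps,R_\eps)$. If
$r_0>\eps$, then $w'(r_0)=0$, and so $f(u(r_0))=0$. By uniqueness, $(u,w)$ is
then the constant solution $(u(r_0),0)$, although $w(R_\eps)=p$. So $\eps$ is
the only zero of $w$ in $[\eps,R_\eps]$.
\end{proof}

\begin{Lem}\label{le:box}
There is $M>0$, independent of $\eps$, such that
$\Gamma([\eps,R_\eps])\subset[0,M]^2$ whenever $\eps\le1/M$.
\end{Lem}

\begin{proof}
Fix $R\in[\eps,R_\eps]$. On $[\eps,R]$ we have $w\ge0$, so $u$ is nonincreasing
and nonnegative there. Recall that $E$ is nonincreasing and $E(R)<\kappa$. Let
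$\rho$ be the smallest point of $[\eps,R]$ with $E(\rho)\le2\kappa$. On
$[\rho,R]$ we have $F(u)\le2\kappa<F(\xi_0)$, whence
\[
0\le u<\xi_0,\qquad H(w)\le2\kappa-F(u)\le3\kappa+\max_{[0,\xi_0]}|G|.
\]
Thus $w\le w_0$ on $[\rho,R]$, with $w_0$ independent of $\eps$ and $R$. If
$\rho>\eps$, then $E(\rho)=2\kappa$, and \eqref{E} yields
\[
\kappa<E(\rho)-E(R)=(N-1)\int_\rho^R\frac{w|u'|}{r}\,dr
\le\frac{(N-1)w_0\xi_0}{\rho}.
\]
In any case, then, $\rho\le\rho_0:=1+(N-1)w_0\xi_0/\kappa$. Since $|u'|<1$,
\[
X(R)\le u(\rho)+\rho\le\xi_0+\rho_0=:M_1.
\]
If $\eps\le1/M_1$, then \eqref{ode} and \eqref{f} also give
\[
Y(R)=\rho^{N-1}w(\rho)-\int_\eps^\rho f(u)\,d\mu
\le\rho_0^{N-1}w_0+\rho_0^N\Big(1+\max_{[0,M_1]}|g|\Big)=:M_2.
\]
We take $M:=\max\{M_1,M_2\}$.
\end{proof}

We use Green's theorem in the following form \cite[Chapter 10]{Ap}: along a
piecewise $\cC^1$ Jordan curve in the $(X,Y)$-plane, $|\oint Y\,dX|$ equals the
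area of the enclosed region.

\begin{Prop}\label{pr:bound}
If $\eps\le1/M$, then $D(R_\eps)\le NM^2$.
\end{Prop}

\begin{proof}
By Lemma \ref{le:shoot}, each $R\in[\eps,R_\eps]$ is the first zero of
$u(\cdot,R)$ in $[\eps,+\infty)$. The point $\Gamma(R)$ determines the Cauchy
data at $r=\eps$, hence the function $u(\cdot,R)$, hence $R$. So $\Gamma$ is
injective on $[\eps,R_\eps]$.

This arc starts at $(0,\eps^{N-1}p)$, runs in the open quadrant $X,Y>0$, and
ends at $(X(R_\eps),0)$ with $X(R_\eps)>0$. Joining its ends to the origin along
the axes, we obtain a piecewise $\cC^1$ Jordan curve. By Lemma \ref{le:box}, this
curve, and therefore the region it encloses, lies in $[0,M]^2$. The form
$Y\,dX$ vanishes along both axes, so Green's theorem gives
$\int_\eps^{R_\eps}Y\dot X\,dt\le M^2$. It remains to apply Lemma
\ref{le:area}.
\end{proof}

\section{The problem in the whole space}\label{sec:limit}

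\begin{proof}[Proof of Theorem \ref{main}]
Take $\eps_n\to0$, with every $\eps_n$ as small as required above, and put
$R_n:=R_{\eps_n}$. Let $f_n$, $F_n$, $p_n$ be the corresponding data, and let
$(u_n,w_n)$ be the solution with $R=R_n$, restricted to $[\eps_n,R_n]$. Extend
$u_n$ by the constant $u_n(\eps_n)$ on $[0,\eps_n]$ and by $0$ on
$[R_n,+\infty)$. Then $u_n\not\equiv0$ is nonincreasing and $1$-Lipschitz. By
Lemma \ref{le:box}, \eqref{HP} and Proposition \ref{pr:bound},
\begin{equation}\label{bounds}
0\le u_n\le M,\qquad
a(0)\|u_n\|^2\le\int_{\eps_n}^{R_n}P(w_n)\,d\mu\le NM^2.
\end{equation}
Along a subsequence, $R_n\to R_\infty\in[0,+\infty]$ and, by the
Arzel\`a-Ascoli theorem, $u_n\to u$ locally uniformly on $[0,+\infty)$. The
limit is nonincreasing and $0\le u\le M$. By \eqref{sob}, \eqref{bounds} and
Fatou's lemma, $\int_0^\infty u^{2^*}d\mu<+\infty$. In particular $u(r)\to0$ as
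$r\to+\infty$.

\medskip\noindent
{\sc Step 1}: \emph{$u$ is nontrivial.}
By \eqref{g0} and \eqref{g1}, the function
\[
\omega(t):=\sup_{0<s\le t}\frac{\max\{g(s),0\}}{s^{2^*-1}}
\]
is finite and tends to $0$ as $t\to0^+$. We have $P(w_n)=-w_nu_n'$ and
$w_n(\eps_n)=u_n(R_n)=0$. Integrating by parts and using \eqref{f} and
\eqref{sob}, we obtain
\[
a(0)\|u_n\|^2\le\int_{\eps_n}^{R_n}P(w_n)\,d\mu
=\int_{\eps_n}^{R_n}f_n(u_n)u_n\,d\mu
\le\omega\big(u_n(0)\big)\,S\,\|u_n\|^{2^*}.
\]
As $\|u_n\|$ is positive and bounded and $2^*>2$, the numbers $\omega(u_n(0))$
stay away from $0$. Hence $u(0)>0$. Since $R_n\ge u_n(0)$, also $R_\infty>0$.

\medskip\noindent
{\sc Step 2}: \emph{$u$ solves the equation.}
Set $w(0):=0$ and $w(r):=r^{1-N}\int_0^rg(u)\,d\mu$ for $r>0$. By \eqref{f},
$f_n(u_n)\to g(u)$ locally uniformly. So, for $0<r<R_\infty$,
\[
w_n(r)=r^{1-N}\int_{\eps_n}^rf_n(u_n)\,d\mu\longrightarrow w(r),
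\]
and dominated convergence gives
\begin{equation}\label{int}
u(r)=u(0)-\int_0^r\psi\big(w(t)\big)\,dt.
\end{equation}
If $R_\infty<+\infty$, then $u=0$ on $[R_\infty,+\infty)$ and
$\int_0^{R_\infty}g(u)\,d\mu=\lim_nR_n^{N-1}p_n=0$. Since $g(0)=0$, also $w=0$
on $[R_\infty,+\infty)$. Thus \eqref{int} holds for all $r\ge0$ in either case.

As $r\to0$ we have $w(r)/r\to g(u(0))/N$, and $w'=g(u)-(N-1)w/r$ has the same
limit. Hence $w\in\cC^1([0,+\infty))$, $u\in\cC^2([0,+\infty))$ and
$u'(0)=w(0)=0$. It follows that $u\in\cC^2(\RN)$, and that the vector field
$-a(|\n u|^2)\n u=w(|x|)\,x/|x|$ is of class $\cC^1$ on $\RN$, with divergence
$g(u)$.

\medskip\noindent
{\sc Step 3}: \emph{$u$ has finite energy.}
By \eqref{bounds} and Fatou's lemma, $\int_0^\infty P(w)\,d\mu\le NM^2$. Since
$a$ is nondecreasing,
\[
0\le A(|u'|^2)\le a(|u'|^2)|u'|^2=P(w),
\]
so the first two integrals in \eqref{finite} are finite. Next, \eqref{E} gives
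$0\le H(w_n)+F_n(u_n)\le F_n(u_n(0))$ on $[\eps_n,R_n]$. In the limit,
\[
0\le H(w)+G(u)\le G(u(0))\qquad\hbox{on }(0,R_\infty),
\]
while $u=w=0$ for $r\ge R_\infty$. The second inequality shows that $w$ is
bounded, that is, $\sup|u'|<1$. The first one, together with \eqref{HP} and the
definition of $\omega$, yields
\[
-P(w)\le G(u)\le\omega(M)\,u^{2^*}.
\]
Both bounds are $\mu$-integrable, which completes the proof of \eqref{finite}.
\end{proof}

\begin{Rem}
In \eqref{g1}, the bound $0$ cannot be replaced by mere finiteness of the upper
limit. Indeed, by \cite[Section 2]{BIMM}, the equation
$\Qc(u)=|u|^{2^*-2}u$ has no nontrivial solution with $\n u\in L^2(\RN)$ and
$u\in L^{2^*}(\RN)$.
\end{Rem}

\end{document}
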